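\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\cO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\RHom}{\mathbf R\mathcal{H}om}
\numberwithin{equation}{section}

\begin{document}

\title[Sheaves on elliptic surfaces]{A note on the birational type of moduli spaces of sheaves on elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\pi:X\to C$ be a smooth complex projective elliptic surface whose fibres are all irreducible, and let $f$ be the class of a fibre. There may be multiple fibres, and there need not be a section. Fix $r>0$ and $c_1\in\NS(X)$ such that $d:=(c_1,f)$ is prime to $r$. We write $M(\Delta)=M(r,c_1,\Delta)$ for the moduli space of sheaves of rank $r$, first Chern class $c_1$ and discriminant $\Delta$ which are stable for a polarization close to $f$. Its birational type was found by Friedman [F] for $r=2$ on regular surfaces, and by O'Grady [O] for $d=1$ on certain K3 surfaces. The main theorem of Yoshioka [Y] treats every rank: $M(\Delta)$ is irreducible and birational to $M(\Delta_0)\times S^n(J^{d_1}X)$. Here $\Delta_0$ is the least possible discriminant, $n=r(\Delta-\Delta_0)$, and $J^{d_1}X$ is a relative Picard surface. The purpose of this note is a short proof of that theorem (Theorem \ref{thm:main}).

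The difficult part is the irreducibility. The proof in [Y] shows in turn that a general sheaf is locally free, that it is semi-stable on the singular fibres, and that its Harder--Narasimhan types on the smooth fibres are minimal (by the codimension formula of Atiyah and Bott). A recursive estimate then rules out repeated transformations along one fibre, and a Galois covering removes the assumption of a section. Bridgeland [B] gave another proof, which also covers reducible fibres; we do not treat these. He constructs relative Fourier--Mukai equivalences and reduces to the irreducibility theorem of Gieseker--Li and O'Grady for large $c_2$.

We replace this study of the general sheaf by one computation. Let $E$ be very general, and let $0\to E'\to E\to F\to0$ be an elementary transformation along a stable sheaf $F$ on a fibre with $\chi(E,F)<0$. By generic smoothness, the quotient $F$ extends to every first order deformation of $E$. This makes $\Ext^1(E',F)\to\Ext^2(F,F)$ injective, so that
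\[
1\le-\chi(E',F)\le\dim\Ext^1(E',F)\le\dim\Ext^2(F,F)\le1 .
\]
The resulting equalities fix the numerical type of $F$ and show that $(E',F)$ determines $E$. Irreducibility follows by induction on $n$. The computation does not need $E$ to be locally free, and it is the same on smooth, singular and multiple fibres.

In 2.1 we list the general results that we quote; no result of [Y] or [B] is used. In 2.2 we treat $n=0$. The computation above is in 2.3. In 2.4 we count the parameters of $F$, and in 2.5 we prove the theorem.

Several ideas are borrowed. The use of elementary transformations, the statements in 2.2 and, up to a twist, the birational map come from [F] and [Y], following Langton and Maruyama. Applying generic smoothness to a relative Quot scheme is a familiar device for general bundles on curves (Hirschowitz, Laumon), and the obstruction map is that of Dr\'ezet and Le Potier. The closest precedent we know for Proposition \ref{prop:key} is [O, Lem.~I.3.7], where the same exact sequence is applied to a quotient $E/\cO_X$ on a K3 surface. Lemma \ref{lem:curve} is a weak form of known classification results, and its proof uses the description of sheaves on the normalization due to Seshadri and Drozd--Greuel (see [BBDG]).

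\vspace{1pc}
\noindent Notation.

We put $q:=\dim\Pic^0(X)$. The generic fibre of $\pi$ is $X_\eta$, and $E_\eta$ is the restriction of $E$ to it. The elliptic surface over $C$ with generic fibre $\Pic^k(X_\eta)$ is $J^kX$. A divisor is \emph{vertical} if it is supported on fibres.

The letter $D$ always stands for a fibre with its reduced structure, and $m$ for the multiplicity of that fibre. Since $(D^2)=(K_X,D)=0$, the curve $D$ is integral of arithmetic genus one. Since $d=m(c_1,D)$, the integers $m$ and $r$ are coprime. The degree of a sheaf $F$ on $D$ is $\chi(F)$, and stability on $D$ refers to torsion free sheaves and the slope $\chi(F)/\rk F$. All $\Ext$ groups are taken on $X$, and the subscript $0$ marks the trace free part.

For a sheaf $E$ of rank $r$ on $X$ we put
\begin{gather*}
\Delta(E):=c_2(E)-\frac{r-1}{2r}(c_1(E)^2),\qquad
\Delta_0:=\frac{r^2-1}{2r}\chi(\cO_X),\\
n(E):=r(\Delta(E)-\Delta_0).
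\end{gather*}
We only consider values of $\Delta$ for which $c_2$ is an integer. The integers $r_i,d_i$ are defined by
\[
rd_1-r_1d=1,\quad 0\le r_1<r,\qquad (r_2,d_2):=(r-r_1,d-d_1).
\]
Thus $(r_2,d_2)$ is the only integral solution $(a,b)$ of
\begin{equation}\label{eq:farey}
ad-rb=1,\qquad 0<a\le r.
\end{equation}
A property holds for a \emph{very general} point if it holds outside countably many nowhere dense closed subsets. Such points are Zariski dense, because $\CC$ is uncountable.

\section{Moduli spaces of sheaves of coprime fibre degree}

\subsection{Preliminaries}

A torsion free sheaf $E$ on $X$ will be called \emph{admissible} if $E_\eta$ is stable of rank $r$ and degree $d$. By coprimality $E_\eta$ is then geometrically stable, hence simple. We use the following standard facts.

\begin{enumerate}
\item[(a)] Once the Chern classes are fixed, slope stability for a polarization close enough to $f$ is equivalent to admissibility ([F], [H-L, Sect.~5.3]). This is how $M(r,c_1,\Delta)$ is defined. It carries a universal family, since $(r,d)=1$ [H-L, Thm.~4.6.5].
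\item[(b)] Its tangent space at $E$ is $\Ext^1(E,E)$, and it is smooth at $E$ if $\Ext^2(E,E)_0=0$ [H-L, Sect.~4.5].
\item[(c)] For a flat projective family of integral curves, the semi-stable sheaves of given rank and degree on the fibres have a coarse moduli scheme, projective over the base. The stable locus is open and carries a universal family \'etale locally ([S], [H-L, Sect.~4.3]).
\item[(d)] On an elliptic curve over an algebraically closed field of characteristic zero, the determinant is a bijection from the stable bundles of coprime rank $a$ and degree $b$ to the line bundles of degree $b$ ([A], [T]).
\end{enumerate}

Let $E$ be admissible. If $B$ is vertical, then $\cO_X(K_X-B)$ is trivial on $X_\eta$, so $\Hom(E,E(K_X-B))_0=0$. Also, no torsion sheaf maps non-trivially to $E(K_X)$. By Serre duality,
\begin{equation}\label{eq:van}
\Ext^2(E,E(B))_0=0,\qquad \Ext^2(E,G)=0
\end{equation}
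for every vertical $B$ and every torsion sheaf $G$. The Riemann--Roch theorem gives $\chi(E,E)=\chi(\cO_X)-2n(E)$. Therefore
\begin{equation}\label{eq:pos}
2n(E)=\dim\Ext^1(E,E)_0\ge0,
\end{equation}
and the moduli space containing $E$ is smooth of pure dimension $2n(E)+q$.

For a sheaf $F$ on $D$ we define the integer
\[
\delta(F):=\frac dm\rk F-r\chi(F).
\]
It is additive in exact sequences. If $\rk F>0$, it is positive exactly when the slope of $F$ is less than $d/mr$. By Riemann--Roch, $\chi(F,F)=0$ and $\chi(E,F)=\chi(F,E)=-\delta(F)$ for every admissible $E$. The kernel $E'$ of a surjection $E\to F$ is again admissible, and expanding $\chi(E',E')$ gives
\begin{equation}\label{eq:elm}
n(E')=n(E)-\delta(F).
\end{equation}
We call $E\to F$ a \emph{destabilizing quotient} if it is surjective, $F$ is stable on some $D$, and $\delta(F)>0$. An admissible sheaf with no such quotient will be called \emph{minimal}.

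\subsection{Minimal sheaves}

\begin{lem}\label{lem:min}
$(1)$ A minimal sheaf $V$ is locally free, and $V_{|D}$ is stable for every $D$.\newline
$(2)$ If $V$ and $V'$ are minimal and $c_1(V)=c_1(V')$, then $V'\cong V\otimes L$ for some $L\in\Pic^0(X)$.
\end{lem}

\begin{proof}
(1) We have $\delta(V_{|D})=0$, by \eqref{eq:elm} applied to $V(-D)\subset V$. Suppose that $V_{|D}$ is not stable. Then it has a torsion free quotient with $\delta>0$. Indeed, if there is torsion we divide by it. Otherwise there is a torsion free quotient of smaller positive rank with $\delta\ge0$, and coprimality excludes $\delta=0$. A torsion free quotient of least rank with $\delta>0$ is stable, contrary to minimality. So each $V_{|D}$ is stable. In particular it is torsion free, so $V$ has depth $2$ at every closed point and is locally free.

(2) As $\Pic^0(X)$ is divisible, we may assume $\det V\cong\det V'$. By (d) and flat base change for $\Hom$, there is an isomorphism $V_\eta\to V'_\eta$. View it as a rational section of $\sHom(V,V')$, and let $B$ be its divisor of zeros and poles, which is vertical. We obtain a homomorphism $V(B)\to V'$ which is non-zero on every $D$. By (1) it is an isomorphism on every $D$, and so $V(B)\cong V'$.

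Taking determinants, we find that $rB$ is the divisor of a rational function. This function is a unit on $X_\eta$, so it lies in $\CC(C)$. Since every multiplicity $m$ is prime to $r$, it follows that $B$ is the pull-back of a divisor of degree $0$ on $C$. Hence $\cO_X(B)\in\Pic^0(X)$.
\end{proof}

\begin{cor}\label{cor:zero}
The number $n:=r(\Delta-\Delta_0)$ is an integer. The space $M(r,c_1-nr_2f,\Delta_0)$ is non-empty and irreducible, and all its members are minimal.
\end{cor}

\begin{proof}
By \eqref{eq:pos} and \eqref{eq:elm}, an admissible sheaf $V$ with $n(V)=0$ is minimal. By Lemma \ref{lem:min}, its moduli space is an image of $\Pic^0(X)$, hence irreducible. It remains to prove integrality and existence.

Take a line bundle $L$ of class $c_1$. By (d), the geometric generic fibre has a unique stable bundle of rank $r$ and determinant $L$. It is simple and isomorphic to its Galois conjugates. The obstruction to descending it to $X_\eta$ thus lies in the Brauer group of $\CC(C)$, which is zero by Tsen's theorem. Extending the descended bundle to a torsion free sheaf on $X$, we get an admissible $V$ such that $c_1(V)-c_1$ is the class of a vertical divisor.

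Among all such $V$, choose one with least $n(V)$. By \eqref{eq:elm}, every member of its moduli space is minimal. Lemma \ref{lem:min} gives $2n(V)+q\le q$, so $n(V)=0$. Since the multiplicities are prime to $r$, we can twist $V$ by a vertical divisor so that $c_1(V)=c_1-kf$ with $k\in\mathbb Z$. If $c_2$ is the second Chern class corresponding to $\Delta$, then
\[
n=r(\Delta-\Delta(V))=r(c_2-c_2(V))-(r-1)kd .
\]
So $n$ is an integer, and $nr_2\equiv kdr_2\equiv k\pmod r$. After a twist by a multiple of a fibre we have $k=nr_2$.
\end{proof}

\subsection{Quotients of a very general sheaf}

\begin{prop}\label{prop:key}
Let $E$ be a very general point of $M=M(r,c_1,\Delta)$. For every destabilizing quotient
\[
0\longrightarrow E'\overset{i}{\longrightarrow}E\overset{p}{\longrightarrow}F\longrightarrow0
\]
we have $\delta(F)=1$ and $\Ext^1(F,E')\cong\CC$.
\end{prop}

\begin{proof}
Let $Q\to M$ be the relative Quot scheme of the universal family. It is a countable disjoint union of schemes of finite type. On each of them, the points where the tangent map has rank less than $\dim M$ have an image of dimension less than $\dim M$ (generic smoothness, in the form [H, III, Prop.~10.6]). As $E$ is very general, the tangent map is therefore surjective at every point of $Q$ over $E$. So for each $\xi\in\Ext^1(E,E)$, the map $p$ extends to a map from the first order deformation $\xi$ of $E$ to some first order deformation $\zeta\in\Ext^1(F,F)$ of $F$. This means $p\circ\xi=\zeta\circ p$, whence
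\begin{equation}\label{eq:obs}
p\circ\xi\circ i=0\qquad\text{for all }\xi\in\Ext^1(E,E).
\end{equation}

Let $D$ be the support of $F$. We claim that the second map in
\begin{equation}\label{eq:comp}
\Ext^1(E,E_{|D})\longrightarrow\Ext^1(E,F)\overset{i^*}{\longrightarrow}\Ext^1(E',F)
\end{equation}
is zero. The first map is onto, by \eqref{eq:van} for $G=\ker(E_{|D}\to F)$. So it suffices to show that the composite is zero. The trace gives a splitting $\RHom(E,E)=\cO_X\oplus A$. Since $E$ is torsion free, $E\otimes^{\mathbf L}\cO_D=E_{|D}$, and hence
\[
\Ext^1(E,E_{|D})=H^1(\cO_D)\oplus H^1(A\otimes^{\mathbf L}\cO_D).
\]
By \eqref{eq:van}, $H^2(A(-D))=\Ext^2(E,E(-D))_0=0$. Thus every class in the second summand comes from $\Ext^1(E,E)$, and \eqref{eq:obs} shows that \eqref{eq:comp} kills it. On the first summand, \eqref{eq:comp} is induced by a morphism $\cO_D\to\RHom(E',F)$. The target has no cohomology in negative degrees, so this morphism is determined by the map of sheaves $\cO_D\to\sHom(E',F)$. That map sends $1$ to $p\circ i=0$. The claim follows.

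By the long exact sequence, $\Ext^1(E',F)$ now injects into $\Ext^2(F,F)\cong\Hom(F,F(K_X))^\vee$. The sheaves $F$ and $F(K_X)$ are stable of the same slope on $D$. Therefore
\[
1\le\delta(F)=-\chi(E',F)\le\dim\Ext^1(E',F)\le\dim\Hom(F,F(K_X))\le1 .
\]
Equality holds throughout. In particular $\delta(F)=1$ and $F(K_X)\cong F$, and so $\Ext^1(F,E')\cong\Ext^1(E',F(K_X))^\vee\cong\CC$.
\end{proof}

\subsection{Stable sheaves on fibres}

Let $C_0\subset C$ be the open set over which $\pi$ is smooth. Let $Y\to C_0$ be the moduli scheme of stable bundles of rank $r_2$ and degree $d_2$ on the fibres over $C_0$, with its reduced structure. It is projective over $C_0$, since $(r_2,d_2)=1$. Fix a line bundle $L$ of class $c_1$. By (d), the morphism
\[
Y\longrightarrow (J^{d_1}X)_{|C_0},\qquad F\longmapsto L\otimes(\det F)^{-1}
\]
is bijective. It is proper and its target is smooth, so it is an isomorphism by Zariski's main theorem. Thus $Y$ is an irreducible surface, open in $J^{d_1}X$.

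For the remaining fibres, the following bound is all we need.

\begin{lem}\label{lem:curve}
For every $D$, the moduli scheme $N$ of stable sheaves on $D$ of given rank $a$ and given degree has dimension at most $1$.
\end{lem}

\begin{proof}
If $D$ is smooth, the tangent space at $F$ is $H^1(D,\sHom(F,F))\cong\CC$.

Otherwise the normalization is $\nu:\mathbb P^1\to D$, and $\nu_*\cO_{\mathbb P^1}/\cO_D$ has length $1$. The ideal $\mathfrak m$ of the singular point is then the conductor, so it is an ideal of colength $2$ in $\nu_*\cO_{\mathbb P^1}$. For $F\in N$, let $W$ be the vector bundle $\nu^*F/(\text{torsion})$. Omitting $\nu_*$, we have $\mathfrak mW=\mathfrak mF\subset F\subset W$. So $F$ is the inverse image of a linear subspace of $W/\mathfrak mW\cong\CC^{2a}$.

Fix $W$. The subspaces whose inverse images belong to $N$ form an open subset $U$ of a Grassmannian, and $\dim U\le a^2$. The classifying morphism $U\to N$ is constant on the orbits of $\Aut W$. We have $\dim\Aut W\ge\chi(W^\vee\otimes W)=a^2$, while the stabilizer of $F$ embeds in $\Aut F=\CC^*$. Hence all orbits have dimension at least $a^2-1$, and the image of $U$ has dimension at most $1$. There are only countably many bundles $W$ on $\mathbb P^1$, so $\dim N\le1$.
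\end{proof}

\subsection{Construction of the birational map}

Let $M'$ be a moduli space of admissible sheaves. Let $N$ be either $Y$ or a moduli scheme as in Lemma \ref{lem:curve}, and assume that its members have $\delta=1$. For every $(E',F)\in M'\times N$ we have $\Hom(F,E')=0$ and $\dim\Ext^1(F,E')\ge\delta(F)=1$. Equality therefore holds on an open subset, which we give its reduced structure. For a pair in this subset there is a unique non-split extension up to isomorphism:
\[
0\to E'\to e(E',F)\to F\to0 .
\]
By cohomology and base change, the spaces $\Ext^1(F,E')$ form a line bundle wherever a universal family exists. A local generator of it puts these extensions into a flat family. Hence
\[
P(M',N):=\{(E',F)\mid \Ext^1(F,E')\cong\CC,\ e(E',F)\text{ is torsion free}\}
\]
is open in $M'\times N$, and $e$ is a morphism from $P(M',N)$ to a moduli space of admissible sheaves. (The \'etale local classifying maps glue, because they agree on closed points and the source is reduced.)

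\begin{lem}\label{lem:ext}
If $V$ is admissible with $n(V)=0$ and $F\in Y$, then $\Ext^1(F,V)\cong\CC$ and $e(V,F)$ is torsion free.
\end{lem}

\begin{proof}
By Lemma \ref{lem:min}, the restriction of $V$ to the support of $F$ is stable, and its slope exceeds that of $F$. So $\Ext^2(F,V)\cong\Hom(V,F(K_X))^\vee=0$, and $\dim\Ext^1(F,V)=\delta(F)=1$.

Suppose that $E=e(V,F)$ has torsion subsheaf $T\ne0$. Then $T$ embeds in $F$, and the stability of $F$ gives $\delta(T)>0$. Applying \eqref{eq:pos} and \eqref{eq:elm} to $0\to V\to E/T\to F/T\to0$, we get $0\le n(E/T)=1-\delta(T)$. Hence $\delta(T)=1$. By the uniqueness in \eqref{eq:farey}, $T$ has the same rank and degree as $F$. So $T\to F$ is an isomorphism and the extension splits, a contradiction.
\end{proof}

As in [Y], the first Chern class in the symbol $M(\Delta_0)$ is adjusted by a multiple of $f$. Explicitly,
\[
M(\Delta_0):=M(r,c_1-nr_2f,\Delta_0)\cong M(r,c_1+nr_1f,\Delta_0).
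\]
The congruence in the proof of Corollary \ref{cor:zero} shows that, up to a twist, this is the only adjustment giving a non-empty space.

\begin{thm}[Yoshioka]\label{thm:main}
Put $n:=r(\Delta-\Delta_0)$. If $n<0$, then $M(\Delta)$ is empty. If $n\ge0$, then $M(\Delta)$ is a non-empty irreducible variety, birationally equivalent to $M(\Delta_0)\times S^n(J^{d_1}X)$.
\end{thm}

\begin{proof}
The first assertion is \eqref{eq:pos}. Assume $n\ge0$, and for $0\le k\le n$ put
\[
M_k:=M(r,\;c_1-(n-k)r_2f,\;\Delta_0+k/r).
\]
Then $M_0=M(\Delta_0)$ and $M_n=M(\Delta)$, and $e$ maps $P(M_{k-1},Y)$ to $M_k$.

We first construct an injective morphism to $M_n$. Let $U\subset S^nY$ be the dense open set of collections $\{F_1,\dots,F_n\}$ lying on $n$ distinct fibres. For such a collection and $V\in M_0$, put $E_0:=V$ and $E_k:=e(E_{k-1},F_k)$. This is defined by Lemma \ref{lem:ext}, because $E_{k-1}$ coincides with $V$ near the support of $F_k$, and extensions of $F_k$ depend only on such a neighbourhood. For the same reason $E_n$ is independent of the order of the $F_k$. We thus have a morphism
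\[
\Phi:M_0\times U\to M_n,\qquad 0\to V\to\Phi(V,\{F_k\})\to\textstyle\bigoplus_kF_k\to0 .
\]
By Corollary \ref{cor:zero}, this construction also shows that every $M_k$ is non-empty. Each $F_k$ is a destabilizing quotient of $E_n$, and by Lemma \ref{lem:min}~(1) every destabilizing quotient of $E_n$ vanishes on $V$. So $V$ is the intersection of the kernels of all destabilizing quotients of $E_n$. Hence $E_n$ determines $V$ and $E_n/V=\bigoplus_kF_k$, and $\Phi$ is injective.

We next show by induction that $M_k$ is irreducible. The case $k=0$ is Corollary \ref{cor:zero}. Let $k>0$, and let $E\in M_k$ be very general. By Lemma \ref{lem:min}~(2), the minimal sheaves lie in a closed subset of dimension at most $q$, whereas $M_k$ has pure dimension $2k+q$. So $E$ has a destabilizing quotient $F$, with kernel $E'$. The extension does not split, since $E$ is torsion free. By Proposition \ref{prop:key},
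\[
\delta(F)=1,\qquad n(E')=k-1,\qquad E\cong e(E',F).
\]
Moreover $0<\rk F\le r$, since $F$ is a quotient of some $E_{|D}$.

The pairs $(E',F)$ of this kind with $F$ lying over $C\setminus C_0$ belong to finitely many spaces $P(M',N)$. By Lemma \ref{lem:curve}, these have dimension at most $2(k-1)+q+1<2k+q$, so their images do not contain the very general point $E$. Thus $F$ lies over $C_0$, and \eqref{eq:farey} shows that $F\in Y$ and $E'\in M_{k-1}$. It follows that $e:P(M_{k-1},Y)\to M_k$ has dense image. Its source is open in the irreducible variety $M_{k-1}\times Y$. Therefore $M_k$ is irreducible.

Now $\Phi$ is an injective morphism between irreducible complex varieties of the same dimension $2n+q$, so it is birational. Since $U$ is open and dense in $S^n(J^{d_1}X)$, the theorem follows.
\end{proof}

\end{document}
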